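\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\RHom}{\mathrm{RHom}}
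\newcommand{\qc}{\mathrm{qc}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Derived invariance of the formal Brauer group up to isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that Fourier--Mukai partners over a perfect field of characteristic $p$ have isomorphic $F$-isocrystals $\H^2(W\cO)\otimes\QQ$, with no restriction on the dimension or on $p$. Thus the $p$-divisible part of the formal Brauer group is a derived invariant up to isogeny. Over $\FF_q$, the derived category therefore determines all Frobenius eigenvalues on $\H^2$ that are not $q$ times a root of unity. The proof compares gerbes on the two varieties by means of noncommutative deformations and their topological periodic cyclic homology.

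\paragraph{Mathematics Subject Classification 2020.} 14F08 -- 14F30 -- 14F22 -- 19D55.
\end{abstract}

\section{Introduction}

Our subject is the $p$-adic cohomology of varieties with equivalent derived categories. Let $k$ be a perfect field of characteristic $p>0$, and put $W=W(k)$ and $K=W[p^{-1}]$.

\begin{itemize}
\item A {\bf variety} will always be smooth, projective and geometrically connected.
\item Two varieties are {\bf FM-equivalent} if their bounded derived categories are equivalent as $k$-linear dg categories. A {\bf derived invariant} is anything on which FM-equivalent varieties must agree.
\end{itemize}

Orlov's conjecture on motives \cite{orlov} predicts that each $F$-isocrystal $\H^i(X/K)$ is a derived invariant. Topological periodic cyclic homology recovers the sum of the Tate twists $\H^{2i}(X/K)(i)$, and a similar sum in odd degrees. The problem is to separate the summands.

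In arbitrary dimension this is known for $\H^1$, by the theorem of Popa--Schnell \cite{popa-schnell} and its extension in the appendix to \cite{honigs}. Antieau and Bragg \cite{antieau-bragg} proved that the top Witt vector cohomology $\H^{\dim X}(W\cO_X)$ is a derived invariant. For a surface, this is the Cartier module of the formal Brauer group. In dimension at most $3$, duality and hard Lefschetz then separate all the summands \cite{honigs,antieau-bragg}. From dimension $4$ on, they no longer distinguish $\H^2$ from $\H^4$.

Over the complex numbers, Abuaf \cite{abuaf} has recently shown that $h^{0,2}$ is a derived invariant in every dimension. His proof rests on the Hodge--Riemann relations, and the statement is false in positive characteristic by an example of Addington and Bragg \cite{addington-bragg}. We prove that its Witt vector analog holds in general.

\begin{theorem}\label{thm:main}
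Let $X$ and $Y$ be FM-equivalent varieties of any dimension over $k$. There is an isomorphism of $F$-isocrystals
\[
\H^2(X,W\cO_X)\otimes_WK\cong\H^2(Y,W\cO_Y)\otimes_WK.
\]
Consequently, the parts of $\H^2(X/K)$ and $\H^2(Y/K)$ of slope different from $1$ are isomorphic.
\end{theorem}

We assume nothing about liftability, torsion in cohomology, or the degeneration of spectral sequences.

\begin{corollary}\label{cor:brauer}
If the formal Brauer groups of FM-equivalent varieties are formal Lie groups, then their maximal $p$-divisible quotients are isogenous. If both groups have finite height, then the heights agree, and so do the Hodge numbers $h^{0,2}$.
\end{corollary}

The Tate conjecture says that the classes in $\H^2(X_{\bar F},\QQ_\ell(1))$ with finite Galois orbit are spanned by divisors. The next result says that everything else in $\H^2$ is a derived invariant.

\begin{corollary}\label{cor:galois}
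Let $X$ and $Y$ be FM-equivalent varieties over a finitely generated field $F$ of any characteristic, and let $\ell$ be a prime invertible in $F$.
\begin{enumerate}
\item[{\rm (1)}] If $F=\FF_q$, then every algebraic number $\alpha$ for which $\alpha/q$ is not a root of unity has the same multiplicity as a Frobenius eigenvalue on $\H^2$ of $X$ and of $Y$.
\item[{\rm (2)}] In general, every irreducible Galois representation with infinite image has the same Jordan--H\"older multiplicity in $\H^2(X_{\bar F},\QQ_\ell(1))$ and in $\H^2(Y_{\bar F},\QQ_\ell(1))$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:five}
For varieties of dimension at most $5$ over $k$, the part of $\H^{2i}(X/K)$ of slope different from $i$ is a derived invariant for every $i$.
\end{corollary}

These results fall short of Orlov's prediction. Our method does not see the slope $1$ part of $\H^2$, so it says nothing about $b_2$ or the Picard number. It also does not extend to $\H^j(W\cO)$ for $j>2$.

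Here is the idea of the proof. A class $w\in\H^2(W\cO_X)$ is a curve in the formal Brauer group, so it deforms $\cD^b(X)$ to a category of twisted sheaves. Viewed on $Y$, this deformation may be noncommutative, and we have no $p$-adic Hochschild--Kostant--Rosenberg decomposition with which to extract a Brauer class from it. We use three observations instead.

First, high $p$-th powers are central in any infinitesimal deformation of $\cO_X$ (Section~\ref{sec:deformations}). If $w$ is suitably divisible by Frobenius, we can therefore twist even a noncommutative deformation by $w$, after extracting $p$-power roots of the parameter. Second, there is a gerbe on $Y$ whose category of twisted sheaves, once twisted further by $w$, contains a lift of $\cO_Y$ (Section~\ref{sec:matching}). The complex governing this problem is acyclic, even if the formal Brauer group of $Y$ is obstructed or has a unipotent part. Third, certain subquotients of the individual cohomology sheaves of the Fourier--Mukai kernel lift as well, and one of them gives an object of nonzero rank on $X$ (Section~\ref{sec:sheaves}).

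Sections~\ref{sec:TP} and~\ref{sec:B} set up the integral structures on topological periodic cyclic homology that constrain the Chern characters of these objects. In Section~\ref{sec:invariants} the constraints force $w$ to have a nonzero image in $\H^2(Y/K)$.

Several ingredients have precedents. The formula for our isomorphism is the one used over $\mathbb{C}$ in \cite{abuaf-units,abuaf}. Deformations of Fourier--Mukai equivalences along Hochschild classes were studied by Toda \cite{toda}, and related questions in positive characteristic by Moore \cite{moore} and Kurama \cite{kurama}. Central $p$-th powers are familiar from Bezrukavnikov--Kaledin \cite{bk}. Our tower of gerbes is modeled on the universal cover of a $p$-divisible group \cite{sw}. Crystalline B-fields were introduced for K3 surfaces by Bragg--Lieblich \cite{bragg-lieblich} and related to $\TP$ in \cite[Section~6]{antieau-bragg}.

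\paragraph{Conventions.}
Until Section~\ref{sec:consequences}, $k$ is algebraically closed. Hochschild cochains and simplicial cochains are normalized, and $A_\infty$-modules are strictly unital. We identify $\H^2(Z,W\cO_Z)\otimes K$ with the summand $\H^2(Z/K)_{[0,1)}$ of crystalline cohomology, in which the image of $\H^2(Z,W\cO_Z)$ is a lattice \cite[II.2.13, II.3.5]{illusie}.

\section{Noncommutative deformations}\label{sec:deformations}

\begin{notation}
Let $A=k[s]/(s^M)$, where $M\geq1$ will vary. For a ring or abelian group $R$ put $R_A=R[s]/(s^M)$. For a $k$-algebra $R$ put $\G(R)=1+sR_A$. This group is killed by $p^m$ as soon as $p^m\geq M$.
\end{notation}

We describe deformations of a variety $X$ by diagrams, as in \cite{lvdb}. Fix a finite cover by nonempty affine opens $U_i$. For a nonempty set $I$ of indices, let $U_I=\bigcap_{i\in I}U_i$. Let $\fX$ be the $k$-linear category whose objects are these sets, with
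\[
\fX(I,J)=\cO(U_J)\quad\text{if }I\subseteq J,\qquad\fX(I,J)=0\quad\text{otherwise}.
\]
Composition is restriction followed by multiplication. We write $1_{IJ}$ for $1\in\fX(I,J)$. Modules are covariant functors to complexes. By Zariski descent, $E\mapsto(\R\Gamma(U_I,E))_I$ embeds $\cD_\qc(X)$ fully faithfully in $\cD(\fX)$.

\begin{definition}
A {\bf deformation} $\cA$ of $\fX$ over $A$ is an associative $A$-bilinear composition on the modules $\fX(I,J)_A$ which has the same identities and reduces to the given composition modulo $s$. It is {\bf strict} if $1_{JK}\circ1_{IJ}=1_{IK}$ for all $I\subseteq J\subseteq K$. We let $\Perf(\cA)\subseteq\cD(\cA)$ consist of the modules $E$ whose derived reduction $E_0=E\otimes_Ak$ lies in $\Perf(X)$.

A {\bf lift} of $\Perf(X)$ is a small $A$-linear stable $\infty$-category $\cC$ with a Morita equivalence $\cC\otimes_Ak\simeq\Perf(X)$.
\end{definition}

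\begin{lemma}\label{lem:lift}
If some object of $\Perf(\cA)$ reduces to a generator of $\Perf(X)$, then $\Perf(\cA)$ is a lift of $\Perf(X)$.
\end{lemma}

\begin{proof}
Let $E\in\Perf(\cA)$, and let $E'$ be a module with $E'_0\in\cD_\qc(X)$. The $s$-adic filtration of $A$ induces a finite filtration of $\RHom(E,E')$ with graded pieces $\RHom(E_0,E'_0)$. So $\RHom(E,-)$ commutes with colimits of such modules. It follows that
\[
\RHom(E,E')\otimes_Ak\simeq\RHom(E,E'\otimes_Ak)\simeq\RHom(E_0,E'_0).
\]
Thus $\Perf(\cA)\otimes_Ak\to\Perf(X)$ is fully faithful, and its image contains a generator.
\end{proof}

By a {\bf gerbe} on $X_A$ we mean a $2$-cocycle $\gamma_{IJK}\in\G(\cO(U_K))$, indexed by chains $I\subseteq J\subseteq K$. Multiplying the composition by $\gamma$ gives a deformation $\fX^\gamma$. The category $\Perf(X_A,\gamma)=\Perf(\fX^\gamma)$ is that of $\gamma$-twisted perfect complexes. Since $\gamma$ is torsion, it contains a vector bundle of positive rank by Gabber's theorem \cite{dejong}. Tensoring this bundle with a generator of $\Perf(X)$ shows that $\Perf(X_A,\gamma)$ is a lift.

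To twist a noncommutative deformation, we need central functions.

\begin{lemma}\label{lem:center}
Let $t\in A$ be a power of $s$ with $t^N=0$. Suppose that $\cA$ is trivial modulo $t$, meaning that its composition agrees modulo $t$ with that of $\fX\otimes_kA$. For $r\geq2N-2$ and $x\in\cO(U_I)$, let $\theta_r(x)$ be the $p^r$-th power of $x$ in $\cA(I,I)$. Then $\theta_r$ is a ring homomorphism, and
\[
f\circ\theta_r(x)=\theta_r(x|_{U_J})\circ f\qquad\text{for all }f\in\cA(I,J).
\]
\end{lemma}

\begin{proof}
If the claim holds for $r$, it holds for $r+1$, with $\theta_{r+1}(x)=\theta_r(x^p)$. The case $N=1$ is clear. For $N\geq2$, assume the claim for $r$ modulo $\mathfrak a=t^{N-1}\cA$. The ideal $\mathfrak a$ has square zero, and compositions with elements of $\mathfrak a$ can be computed in the trivial deformation.

Let $\xi_I,\xi_J$ be the $p^r$-th powers of $x$ and $x|_{U_J}$ in $\cA$. Then $\alpha=f\xi_I-\xi_Jf$ lies in $\mathfrak a$, so $f\xi_I^p-\xi_J^pf=p\xi_J^{p-1}\alpha=0$.

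If $\xi,\eta\in\cA(I,I)$ have commutator $\beta=\eta\xi-\xi\eta\in\mathfrak a$, then
\[
(\xi\eta)^n=\xi^n\eta^n+\tbinom n2\beta\xi^{n-1}\eta^{n-1},\qquad
(\xi+\eta)^n=\sum_i\tbinom ni\xi^i\eta^{n-i}+\tbinom n2\beta(\xi+\eta)^{n-2}.
\]
For $n=p^2$ the terms involving $\beta$ vanish, and $\xi^n$ depends only on $\xi$ modulo $\mathfrak a$. Hence $\theta_{r+2}$ is additive and multiplicative.
\end{proof}

Extend $\theta_r$ to $\cO(U_I)_A$ by $s\mapsto s$. It is linear over $\FF_p[s]$, though not over $k$. For a gerbe $\gamma$, let $\cA^{\gamma,r}$ be the deformation obtained by multiplying the composition of $\cA$ by $\theta_r(\gamma_{IJK})$. Cohomologous gerbes give isomorphic deformations, by rescaling morphisms. The derived tensor product $T(I)\otimes_{\cO(U_I)_A,\theta_r}E(I)$, on which $f\in\cA(I,J)$ acts as $1_{IJ}\otimes f$, defines an $\FF_p[s]/(s^M)$-bilinear functor
\begin{equation}\label{eq:pairing}
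\Perf(X_A,\gamma)\times\Perf(\cA^{\gamma',r})\longrightarrow\Perf(\cA^{\gamma\gamma',r}).
\end{equation}
Its reduction is $(T_0,E_0)\mapsto F_X^{r*}T_0\otimes E_0$, where $F_X$ is the absolute Frobenius. Taking $T$ to be a vector bundle shows that if $\cA$ satisfies the hypothesis of Lemma~\ref{lem:lift}, then so does $\cA^{\gamma,r}$.

\section{Topological periodic cyclic homology}\label{sec:TP}

We recall some facts from \cite[Theorems~1.10, 1.12, 8.17 and Section~6]{bms2}. One has $\TP_*(k)=W[u^{\pm1}]$, where $u\in\TP_2(\FF_p)$. The class $u^{-1}$ lifts to a divisor of $p$ in $\TC^-_*(\FF_p)$, and inverting this lift turns $\TC^-$ into $\TP$. So the canonical map $\TC^-\to\TP$ is an equivalence after inverting $p$. The cyclotomic Frobenius thus gives a multiplicative endomorphism $\varphi$ of $\TP[p^{-1}]$, and $\varphi(u)=p^{-1}u$.

If $S$ is quasiregular semiperfect, then $\TP_*(S)=\widehat{\mathbb A}_\crys(S)[u^{\pm1}]$. For a variety $Z$, quasisyntomic descent of the Postnikov filtration gives a complete and exhaustive multiplicative filtration of $\TP(Z)$ with graded pieces $\R\Gamma(Z/W)[2i]$.

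Put $\H(Z)=\TP_0(Z)[p^{-1}]$, and let $F$ be the pullback along $F_Z$. On the $i$-th graded piece, $F$ is the crystalline Frobenius and $\varphi=p^{-i}F$. Therefore $\varphi$ is bijective on $\TP_*(Z)[p^{-1}]$, and the $K$-linear ring automorphism $\psi=F\varphi^{-1}$ acts on the $i$-th graded piece by $p^i$. So the spectral sequence degenerates rationally, and the eigenspaces of $\psi$ give a $\varphi$-stable ring decomposition
\[
\H(Z)=\bigoplus_i\H^{2i}(Z/K).
\]
Slopes taken with respect to $\varphi$ will be called {\bf $\varphi$-slopes}. They add under multiplication, and those of $\H^2(Z/K)_{[0,1)}$ are negative. A perfect complex $E$ has a $\varphi$-invariant class $\ch(E)\in\H(Z)$, whose $\H^0$-component is its rank.

We need a version relative to $A$. Let $\bS_A$ be the spherical monoid ring of the pointed monoid $\Pi=\{0,1,s,\dots,s^{M-1}\}$, so that $A=k\otimes\bS_A$. The augmentation from the cyclic bar construction of $\Pi$ to $\Pi$ carries the cyclotomic Frobenius to the $p$-th power map. As in \cite[Construction~11.5]{bms2}, it follows that
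\[
\THH(\cC/\bS_A)=\THH(\cC)\otimes_{\THH(\bS_A)}\bS_A
\]
has a Frobenius, semilinear for $s\mapsto s^p$. Put $\T(\cC)=\THH(\cC/\bS_A)^{tS^1}$. This is a lax monoidal localizing invariant of $\FF_p[s]/(s^M)$-linear categories, and $\varphi$ acts on $\T(\cC)[p^{-1}]$. We let $\varphi$ act on $\H(Z)_A$ by $xs^i\mapsto\varphi(x)s^{pi}$.

The next proposition is a form of Dwork's trick.

\begin{proposition}\label{prop:rigid}
Let $\cC$ be a lift of $\Perf(Z)$ and let $d=\dim Z$. There is a unique $K_A$-linear $\varphi$-equivariant isomorphism $\T_*(\cC)[p^{-1}]\cong(\TP_*(Z)[p^{-1}])_A$ that reduces to the identity. Let $\Lambda(\cC)\subseteq\H(Z)_A$ be the image of $\T_0(\cC)$.
\begin{enumerate}
\item[{\rm (1)}] One has $p^d\varphi(\Lambda(\cC))\subseteq\Lambda(\cC)$.
\item[{\rm (2)}] If $E\in\cC$, then $\ch(E_0)\in\Lambda(\cC)$.
\item[{\rm (3)}] Exact functors and bifunctors between lifts that are linear over $\FF_p[s]/(s^M)$ act on the groups $\H(-)_A$ by the $s$-linear extensions of their reductions. The analogous statement holds for functors semilinear for $s\mapsto s^p$.
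\item[{\rm (4)}] An $A$-linear functor between lifts whose reduction is an equivalence identifies their lattices $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ideals $(s^i)\subseteq\Pi$ give a finite filtration $\mathrm{Fil}^i$ of $\T(\cC)$ with graded pieces $\TP(Z)s^i$. This already shows that a functor as in (4) induces an equivalence on $\T$.

Now invert $p$. The Frobenius maps $\mathrm{Fil}^i$ to $\mathrm{Fil}^{pi}$. So it is nilpotent on $\pi_*\mathrm{Fil}^1$ and bijective on $\TP_*(Z)$, and the boundary map between these groups vanishes. Sending $x$ to $\varphi^j$ of any lift of $\varphi^{-j}x$, for $j\gg0$, defines the unique $\varphi$-equivariant section of $\T_*(\cC)\to\TP_*(Z)$. It is $K$-linear, and its $K_A$-linear extension is an isomorphism because it is one on graded pieces.

The image of this section is $\bigcap_j\im(\varphi^j)$. This intersection is preserved by functors and products and contains all $\varphi$-invariant classes, which proves (2) and (3).

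Finally, $\THH(\cC/\bS_A)$ is $(-d)$-connective, being filtered by copies of $\THH(Z)$. So every class in $\T_{-2d}(\cC)$ comes from the homotopy fixed points, where the Frobenius is defined integrally. Multiplying by $u^d$ gives (1).
\end{proof}

\begin{notation}
Write $\Lambda(Z,\gamma)$ for $\Lambda(\Perf(Z_A,\gamma))$. Then $\Lambda(Z,\gamma)\Lambda(Z,\gamma')\subseteq\Lambda(Z,\gamma\gamma')$, and $\Lambda(Z,1)$ is the image of $\TP_0(Z)_A$.

For a family of elements $x\in\H(Z)_A$, with $M$ allowed to vary, we write $x=O(1)$ if all their coefficients lie in a single $p$-adically bounded subset of $\H(Z)$. This property is stable under sums and products. If $x=O(1)$ has $\H^0$-component $1$, then $x^{-1}$ and $\log x$ are $O(1)$, since $(x-1)^{d+1}=0$. Similarly, $\exp x=O(1)$ if $x=O(1)$ has $\H^0$-component $0$.
\end{notation}

\section{Gerbes and B-fields}\label{sec:B}

Let $\AH(x)=\exp(\sum_jx^{p^j}/p^j)$ be the Artin--Hasse series. For a $k$-algebra $R$, the formula
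\[
\AH\Big(\sum_iV^i[a_i],s\Big)=\prod_i\AH(a_is^{p^i})
\]
defines a homomorphism $W(R)\to\G(R)$, and $\AH(Vw,s)=\AH(w,s^p)$. A $2$-cocycle $w$ with values in $W\cO_Z$ thus gives a gerbe $\AH(w,s)$. We also write $w$ for its class in $\H^2(Z/K)_{[0,1)}\subseteq\H(Z)$.

The point of the following proposition is that its constants do not depend on $M$.

\begin{proposition}\label{prop:B}
Let $Z$ be a variety. There are powers $C$ and $\nu$ of $p$, depending only on $Z$, and a unit $\epsilon\in\ZZ_p^\times$, with the following properties for all $M$.
\begin{enumerate}
\item[{\rm (1)}] For every gerbe $\gamma$ on $Z_A$ there is $B\in\H^2(Z/K)_A$ with $C\exp(B)\in\Lambda(Z,\gamma)$.
\item[{\rm (2)}] If $\gamma=\AH(w,s)$ and $w$ is $\nu$ times a cocycle, one may take $B=\epsilon\sum_{j\geq0}\varphi^j(w)s^{p^j}$.
\end{enumerate}
\end{proposition}

Consider quasisyntomic $k$-algebras $S$ with a map $\operatorname{Spec}S\to Z$, and the sheaf $\cT_\gamma(S)=\T(\Perf(S_A,\gamma))$. Put $\cT=\cT_1$. Since $\G$ is an iterated extension of copies of $\cO$, it has no higher cohomology on affines. So $\gamma$ has a trivialization over $S$, unique up to isomorphism. For $S$ quasiregular semiperfect we get canonical multiplicative identifications
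\[
\pi_*\cT_\gamma(S)=\pi_*\cT(S)=\widehat{\mathbb A}_\crys(S)_A[u^{\pm1}].
\]
By Zariski and quasisyntomic descent, $\T(\Perf(Z_A,\gamma))$ has a complete and exhaustive filtration with graded pieces $\R\Gamma(Z/W)_A[2i]$, multiplicative in $\gamma$. An element of $\T_0$ has a {\bf leading term} in $\H^0(Z/W)_A=W_A$. Restricting to a point shows that this is the $\H^0$-component of its image in $\H(Z)_A$.

\begin{lemma}\label{lem:generator}
There is a power $\nu$ of $p$, depending only on $Z$, such that for all $M$ and $\gamma$ the group $\T_0(\Perf(Z_A,\gamma))$ has an element with leading term $\nu$, and $\T_0(\Perf(Z_A,\gamma^\nu))$ has an element with leading term $1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rigid} and a count of ranks, the spectral sequence of the filtration degenerates rationally. Let $p^c$ kill the torsion of $\H^*(Z/W)$. All boundaries are torsion, so $p^c$ kills the torsion on every page and hence every differential. At most $d=\dim Z$ differentials can be nonzero on $\H^0(Z/W)_A$. Therefore $\nu=p^{cd}$ survives.

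If $1$ survives to some page for $\gamma$, then by the Leibniz rule its $p^c$-th power survives to the next page for $\gamma^{p^c}$. This gives the second claim.
\end{proof}

Fix $m$ with $p^m\geq M$. The trace of line bundles is a map of sheaves of spectra $\G[1]\to\mathrm{gl}_1\cT$. As the sheaf $\pi_1\cT$ vanishes, it induces a map $\G[1]\to(\pi_2\cT)[2]$, that is, an extension
\[
0\to\pi_2\cT\to\widetilde\G\to\G\to0.
\]
Multiplication by $p^m$ maps $\widetilde\G$ into $\pi_2\cT$, and so induces $\kappa\colon\G\to\pi_2\cT/p^m$. Up to sign, $\kappa(g)$ is the trace of the mod $p^m$ Bott element of the $p^m$-th root of unity $g$. Trivializing by $u$ and passing to the Zariski site of $Z$, we obtain
\[
\bar\kappa\colon\G\longrightarrow(W\Omega_Z^\bullet/p^m)_A\longrightarrow(W\cO_Z/p^m)_A.
\]

\begin{lemma}\label{lem:kappa}
Up to a universal unit of $\ZZ_p$, one has $\bar\kappa(\AH(w,s))=\sum_{p^j<M}p^{m-j}F^j(w)s^{p^j}$ for all local sections $w$ of $W\cO_Z$.
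\end{lemma}

\begin{proof}
We suppress the unit. We claim that for $g=\AH(as^n)$ one has
\begin{equation}\label{eq:kappa}
\kappa(g)=\sum_jp^{m-j}[a]^{p^j}s^{np^j}.
\end{equation}
The right side is a $0$-cocycle of $(W\Omega^\bullet/p^m)_A$. By naturality we may work over $k[a]$, and then over its cover $S=k[a^{1/p^\infty}]$.

Let $S'=S[s^{1/p^\infty}]/(s^M)$, which is quasiregular semiperfect. Form $\TP(S')$ relative to the pointed monoid of fractional powers of $s$. Its $\pi_0$ is the $p$-completion $D$ of $W(S)[s^{1/p^\infty}]/(s^M)$. The map $W(S)_A/p^m\to D/p^m$ is injective, so it is enough to compute in $D/p^m$.

Choose compatible $p$-power roots $g^\flat$ of $g$ in $S'$. Then $\zeta=(g^\flat)^{p^m}$ lies in the Tate module of $(S')^\times$ and lifts $g\in\mu_{p^m}(S')$. By the main theorem of \cite{alb}, in characteristic $p$, the trace of $\zeta$ in $\TP_2(S')=\widehat{\mathbb A}_\crys(S')u$ is $\log([\zeta])u$, up to a universal unit. The ring map $\widehat{\mathbb A}_\crys(S')\to D$ is compatible with the projections to $S'=D/p$. It therefore sends $[g^\flat]$ to a lift of $g$, which has the form $\AH([a]s^n)(1+py)$. So it sends $\log[\zeta]$ to
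\[
p^m\log\AH([a]s^n)+p^m\log(1+py).
\]
The second term vanishes modulo $p^m$, which proves \eqref{eq:kappa}.

For $w=V^i[a]$, the term $p^{m-j}F^jw$ equals $p^{m-j+i}[a]^{p^{j-i}}$ if $j\geq i$, and is divisible by $p^m$ if $j<i$. So \eqref{eq:kappa} gives the lemma for such $w$. Both sides are additive and vanish on $V^mW\cO_Z$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
By Lemma~\ref{lem:generator}, there are $e\in\nu^{-1}\Lambda(Z,\gamma)$ and $e'\in\nu^{-1}\Lambda(Z,\gamma^{-1})$ with $\H^0$-component $1$. The absolute Frobenius of $Z_A$ pulls $\gamma$ back to $\gamma^p$, and it acts on $\H(Z)_A$ as $\psi\varphi$. By Proposition~\ref{prop:rigid}, the three elements
\[
ee',\qquad\varphi(e)e',\qquad\psi\varphi(e)\cdot(e')^p
\]
lie in a fixed multiple of $\Lambda(Z,1)$, so they are $O(1)$. Taking logarithms, we find that $\lambda=\log e$ satisfies
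\begin{equation}\label{eq:lambda}
\varphi\lambda-\lambda=O(1),\qquad\psi\lambda-p\lambda=O(1).
\end{equation}
The second estimate says that $\lambda$ differs by $O(1)$ from its $\H^2$-component $\lambda_2$. If $B\in\H^2(Z/K)_A$ satisfies $B-\lambda_2=O(1)$, then $\exp(B)=e\exp(B-\lambda)$ lies in a fixed multiple of $\Lambda(Z,\gamma)$. This proves (1).

In the situation of (2), we may take $e$ to come from a section of $\tau_{\geq0}\cT_\gamma$ with leading term $1$. The module $\cT_\gamma$ is the twist of $\cT$ by $\gamma$ along $\G[1]\to\mathrm{gl}_1\cT$. Hence a section of $\tau_{[0,2]}\cT_\gamma$ with leading term $1$ is the same as a lift of $\gamma$ to a $\widetilde\G$-gerbe $\tilde\gamma$, and products of sections correspond to sums of gerbes.

The gerbe $\gamma^{p^m}$ is canonically trivial, and $p^m\tilde\gamma$ is induced from a class $\beta\in\H^2(Z,\pi_2\cT)=\H^2(Z/W)_A$ that reduces to $\kappa(\gamma)$ modulo $p^m$. Up to sign, $\beta$ is the $\H^2$-component of $e^{p^m}$, which is $p^m\lambda_2$. By Lemma~\ref{lem:kappa}, the image of $\beta$ in $\H^2(W\cO_Z)_A$ is congruent modulo $p^m$ to a universal unit times $\sum_jp^{m-j}F^j(w)s^{p^j}$. So the component of $\lambda_2$ in $\H^2(Z/K)_{[0,1)}$ is
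\[
\epsilon\sum_j\varphi^j(w)s^{p^j}+O(1).
\]

The complementary summand of $\H^2(Z/K)$ has nonnegative $\varphi$-slopes, so it contains a $\varphi$-stable lattice $L$. On $sL_A$ the operator $\varphi$ is nilpotent, so $1-\varphi$ is invertible there. The constant term of $\lambda$ is bounded, because $e$ reduces modulo $s$ to the image of a class in $\TP_0(Z)$. Hence the first estimate in \eqref{eq:lambda} shows that the complementary component of $\lambda_2$ is $O(1)$. This proves (2).
\end{proof}

\section{Matching gerbes on Fourier--Mukai partners}\label{sec:matching}

From now on, $P$ is a bounded complex of vector bundles on $X\times Y$ such that
\[
\Phi=\R p_{X*}(P\otimes p_Y^*(-))\colon\cD_\qc(Y)\to\cD_\qc(X)
\]
is an equivalence. The functor $\Phi'$ in the opposite direction with the same kernel is the dual of $\Phi$, so it is an equivalence too. Let $\fX$ and $\fY$ be the categories attached to affine covers of $X$ and $Y$. We regard $P$ as a module over $\fX\otimes\fY$.

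Write $C^*(\fX)$ and $C^*(\fY)$ for the Hochschild cochain complexes. Let
\[
D^*=C^*(\fX\otimes\fY,\mathrm{Hom}_k(P,P)),
\]
which computes $\RHom(P,P)$. A cochain of $\fX$ gives a cochain of $\fX\otimes\fY$ by composing the arguments from $\fY$, and it then acts on $P$. This defines a chain map $C^*(\fX)\to D^*$, written $x\mapsto x_P$. There is a similar map for $\fY$.

\begin{lemma}\label{lem:HH}
The maps $C^*(\fX)\to D^*$ and $C^*(\fY)\to D^*$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
The complex $D^*$ computes the Hochschild cohomology of $\fX$ with coefficients in the bimodule
\[
(I,J)\mapsto\RHom_\fY(P(I,-),P(J,-)),
\]
and our map is induced by the action map from $\fX(I,J)$. Only pairs $I\subseteq J$ occur in the Hochschild complex. If $j_I$ is the inclusion of $U_I$, then $P(I,-)=\Phi'(j_{I*}\cO)$. So for $I\subseteq J$ the value of the bimodule is $\RHom_X(j_{I*}\cO,j_{J*}\cO)=\cO(U_J)$, and the action map is an isomorphism. The argument for $\fY$ is the same.
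\end{proof}

Let $C^*(Y,\cO)$ be the simplicial cochain complex of the poset of objects of $\fY$ with coefficients in $\cO$. It embeds in $C^*(\fY)$, by letting a cochain multiply the composite of the arguments. Evaluation on the morphisms $1_{IJ}$ is a retraction. Calling its kernel $\overline C^*(\fY)$, we have a decomposition of complexes
\begin{equation}\label{eq:split}
C^*(\fY)=C^*(Y,\cO)\oplus\overline C^*(\fY).
\end{equation}
The first summand governs gerbes and the second governs strict deformations.

By a deformation of $P$ over a deformation of $\fX\otimes\fY$, we mean an $A$-linear $A_\infty$-module structure on the graded modules $P(I,I')_A$ that reduces to the given structure.

\begin{definition}
Let $t,N,r$ be as in Lemma~\ref{lem:center}, and let $\gamma$ be a gerbe on $X_A$. A {\bf matching} for $(\gamma,r)$ consists of
\begin{enumerate}
\item[(a)] a gerbe $\delta$ on $Y_A$, a deformation $\cA$ of $\fX$ that is trivial modulo $t$, and a strict deformation $\cB$ of $\fY$;
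\item[(b)] a deformation $\cP$ of $P$ over $\cA\otimes_A\fY^\delta$;
\item[(c)] a deformation $\cQ$ of $P$ over $\cA^{\gamma,r}\otimes_A\cB$.
\end{enumerate}
\end{definition}

Thus $\cA$ corresponds to a gerbe on $Y$, while its twist by $\gamma$ corresponds to a deformation of $Y$ along which $\cO_Y$ lifts.

\begin{proposition}\label{prop:extend}
Let $A'=k[s]/(s^{M+1})$ and let $t=s^e$ with $e\leq M$. Suppose that $t^N=0$ in $A'$ and $r\geq2N-2$. If $\gamma$ is a gerbe on $X_{A'}$, then every matching for $(\gamma,r)$ over $A$ extends to $A'$.
\end{proposition}

\begin{proof}
Lift all five structures to $A'$ as normalized cochains, keeping the strictness condition for $\cB$. Let $\mu$ be the lifted composition of $\cA$. It need not be associative, so we must say how to twist it.

Write $\gamma=1+sh$, where $h$ is well defined modulo $s^M$, and put
\[
\mu^\gamma(f,f')=\mu(f,f')+s\cdot\big(\theta_r(h)\circ f\circ f'\big).
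\]
The expression in parentheses is computed in $\cA$, over $A$. By Lemma~\ref{lem:center} and the cocycle identity for $\gamma$, the terms involving $h$ cancel in the associator of $\mu^\gamma$. So $\mu^\gamma$ and $\mu$ have the same associator. Adding $s^Mx$ to $\mu$ adds $s^Mx$ to $\mu^\gamma$. If $\mu$ is associative, then $\mu^\gamma$ is its twist in the sense of Section~\ref{sec:deformations}.

The associators of the lifts of $\cA$, $\fY^\delta$ and $\cB$ are $s^M$ times elements of $C^3(\fX)$, $C^3(Y,\cO)$ and $\overline C^3(\fY)$. The errors in the $A_\infty$-module equations for the lifts of $\cP$ and $\cQ$ are $s^M$ times two elements of $D^2$. Together these five elements form a cocycle in the mapping cone of
\begin{equation}\label{eq:cone}
C^*(\fX)\oplus C^*(Y,\cO)\oplus\overline C^*(\fY)\longrightarrow D^*\oplus D^*,\qquad(x,y,z)\mapsto(x_P+y_P,\ x_P+z_P).
\end{equation}
This is the usual identity $[b,b^2]=0$ for the coderivations on the bar constructions. The same $x$ occurs in both components because $\mu$ and $\mu^\gamma$ have the same associator. Changing the five lifts by multiples of $s^M$ changes this cocycle by an arbitrary coboundary.

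By Lemma~\ref{lem:HH} and \eqref{eq:split}, both $x\mapsto x_P$ and $(y,z)\mapsto y_P-z_P$ are quasi-isomorphisms. Hence \eqref{eq:cone} is a quasi-isomorphism. Its cone is acyclic, so the lifts can be chosen with no error.
\end{proof}

The exponent $r$ must grow with $N$. We compensate by extracting roots of $t$.

\begin{notation}\label{not:tower}
Let $w$ be a $2$-cocycle with values in $W\cO_X$ whose class in $\H^2(W\cO_X)$ satisfies
\[
F^aw=V^bw,\qquad a\geq2,\quad b\geq0.
\]
Let $t$ be a variable, and put $s_N=t^{1/p^{bN}}$ and $\gamma_N=\AH(w,s_N)$.
\end{notation}

\begin{proposition}\label{prop:tower}
For each $N\geq1$ there is a matching for $(\gamma_N,aN)$ over $k[s_N]/(t^N)$, with the following compatibility. The underlying complexes of its module $\cQ_N$, base changed to $k[s_{N+1}]/(t^N)$, are those of $\cQ_{N+1}/t^N$.
\end{proposition}

\begin{proof}
Take a matching for $(\gamma_N,aN)$ and adjoin $s_{N+1}$. The gerbe $\gamma_N=\AH(V^bw,s_{N+1})$ is cohomologous to $\AH(F^aw,s_{N+1})$. Since $F$ raises Witt coordinates to the $p$-th power,
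\[
\theta_{aN}\big(\AH(F^aw,s_{N+1})\big)=\theta_{a(N+1)}(\gamma_{N+1}).
\]
So the twists of $\cA$ by $(\gamma_N,aN)$ and by $(\gamma_{N+1},a(N+1))$ are isomorphic deformations. Transporting $\cQ$ along the isomorphism does not change its underlying complexes, and gives a matching for $(\gamma_{N+1},a(N+1))$.

Applied to the trivial matching over $k=k[s_0]/(t)$, this gives the case $N=1$. In general it gives a matching over $k[s_{N+1}]/(t^N)$, which extends to $k[s_{N+1}]/(t^{N+1})$ by repeated use of Proposition~\ref{prop:extend}.
\end{proof}

\section{Cohomology sheaves of the kernel}\label{sec:sheaves}

We next look for an object of nonzero rank on $X$ that lifts along the whole tower. The obvious candidate $\Phi(\cO_Y)$ may have rank zero, because the cohomology sheaves of $P$ contribute to the rank with alternating signs. We therefore treat these sheaves one at a time.

\begin{definition}
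Let $\cH$ be a graded coherent sheaf on $X\times Y$. An {\bf iterated homology} of $\cH$ is a graded sheaf obtained from $\cH$ by finitely many steps, each of which takes the homology of a square-zero endomorphism of degree one. We call $P$ {\bf nondegenerate} if every iterated homology $\cK$ of $\cH^*(P)$ has a graded piece $\cK^i$ with $\rk\R p_{X*}\cK^i\neq0$.
\end{definition}

\begin{lemma}\label{lem:nondegenerate}
If $L$ is ample on $Y$, then $P\otimes p_Y^*L^m$ is nondegenerate for all but finitely many $m$.
\end{lemma}

\begin{proof}
The function $m\mapsto\rk\R p_{X*}(\cK^i\otimes L^m)$ is the Hilbert polynomial of $\cK^i$ on the generic fiber of $p_X$. For any iterated homology $\cK$ of $\cH^*(P)$, one of these polynomials is nonzero. Otherwise $\cK$ would vanish on the generic fiber. Since $[P]=\sum(-1)^i[\cK^i]$ in $K$-theory, every object in the image of $\Phi$ would then have rank zero.

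It remains to show that only finitely many polynomials occur. Consider pairs $(S,\cH)$, where $S$ is a reduced $k$-scheme of finite type and $\cH$ is an $S$-flat graded coherent sheaf on $X\times Y\times S$. Call the pair bad if the iterated homologies of the fibers at $k$-points of $S$ give infinitely many polynomials. Suppose a bad pair exists. By noetherian induction we may assume that no proper closed subset of $S$ is bad. Then $S$ is integral.

The nonzero square-zero endomorphisms of degree one of the fibers are parametrized by an $S$-scheme of finite type. Stratify this scheme so that the kernel, image, cokernel and homology of the universal endomorphism are flat and commute with base change. The fibers of $\cH$ themselves give finitely many polynomials. So some stratum, equipped with the homology sheaf, is bad. Let $S_1$ be a minimal bad closed subset of it. The closure of the image of $S_1$ in $S$ is bad, so $S_1$ dominates $S$.

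Continuing, we get an infinite tower of dominant maps of integral schemes. Over the union of their function fields, $\cH$ admits infinitely many successive nonzero differentials. Their boundaries form a strictly increasing chain of coherent subsheaves of $\cH$, which is impossible.
\end{proof}

Let $\cQ$ be a deformation of $P$ over $k[s]/(s^M)$. For $j\leq M$, put $H_j=\H^*(\cQ/s^j)$. These are graded modules over the deformed category, and $H_1=\cH^*(P)$. For $i+j\leq M$ there are long exact sequences
\[
\cdots\to H_i\xrightarrow{\iota}H_{i+j}\to H_j\xrightarrow{\partial}H_i\to\cdots,
\]
where $\iota$ is induced by multiplication by $s^j$. For $j<M$ put
\[
Z_j=\im(H_{j+1}\to H_1),\qquad B_j=\im(\partial\colon H_j\to H_1).
\]
As in the Bockstein spectral sequence, $\partial$ induces isomorphisms
\begin{equation}\label{eq:bockstein}
Z_{j-1}/Z_j\cong B_j/B_{j-1}.
\end{equation}
If $2j<M$, then $\partial\colon H_j\to H_1$ factors through $H_{j+1}$, so $B_j\subseteq Z_j$. By induction on $j$ in this range, $Z_j$ and $B_j$ are coherent subsheaves and $Z_j/B_j$ is an iterated homology of $\cH^*(P)$.

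\begin{lemma}\label{lem:flat}
Suppose that $0<e<l$, $2l<M$ and $B_e=B_{l-1}$. Then $s^eH_l$ is flat over $k[s]/(s^{l-e})$, and its reduction is $Z_e/B_e$.
\end{lemma}

\begin{proof}
By \eqref{eq:bockstein}, $Z_{l-1}=Z_e$. Multiplication by $s^{l-1}$ on $H_l$ factors as $H_l\to H_1\to H_l$. The first map has image $Z_{l-1}$ and the second has kernel $B_{l-1}$. Hence $s^{l-1}H_l\cong Z_e/B_e$.

Suppose that $x\in H_l$ is killed by $s^{l-1}$. Its image in $H_1$ lies in $B_e$, so it is $\partial y$ for some $y\in H_e$. The boundary $x'$ of $y$ in $H_l$ is killed by $s^e$, and $x-x'=\iota z$ for some $z\in H_{l-1}$. Since $B_{l-1}=B_e$, there is $y'\in H_e$ such that $z$ and $\iota y'$ have the same boundary in $H_1$. So $z-\iota y'$ lifts to some $z'\in H_l$, and
\[
x=x'+\iota y'+sz'.
\]
The first two terms are killed by $s^e$, so $s^ex\in s^{e+1}H_l$.

It follows that multiplication by $s^{l-e-1}$ is an isomorphism $s^eH_l/s^{e+1}H_l\to s^{l-1}H_l$. This is the criterion for flatness over $k[s]/(s^{l-e})$, and it identifies the reduction.
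\end{proof}

\begin{proposition}\label{prop:objects}
Let $P$ be nondegenerate and let $w$ be as in Notation~\ref{not:tower}. There is $G\in\Perf(X)$ of nonzero rank with the following property. For every $N\geq1$, there are $n\geq N$ and a matching for $(\gamma_n,an)$ over $k[s_n]/(t^N)$ such that both $\Phi(\cO_Y)$ and $G$ lift to $\Perf(\cA^{\gamma_n,an})$.
\end{proposition}

\begin{proof}
Take the tower of Proposition~\ref{prop:tower}. For an integer $\rho\geq1$ and $n>2\rho$, let $Z(\rho)$ and $B(\rho)$ be the images of the reduction map and of the boundary map from $\H^*(\cQ_n/t^\rho)$ to $\cH^*(P)$. By flat base change they do not depend on $n$. The coherent sheaves $B(\rho)$ increase with $\rho$, so they are constant from some $\rho_0$ on. Put
\[
\cK=Z(\rho_0+1)/B(\rho_0).
\]

Given $N$, take $n>2(\rho_0+N)$ and $s=s_n$. Define $e$ and $l$ by $s^e=t^{\rho_0}$ and $s^l=t^{\rho_0+N}$. Then $B_e=B_l$, and $Z_e=Z(\rho_0+1)$ by \eqref{eq:bockstein}. So $\cK=Z_e/B_e$ is an iterated homology of $\cH^*(P)$. By Lemma~\ref{lem:flat}, each $\cK^i$ lifts to a module over $\cA^{\gamma_n,an}\otimes\cB$ that is flat over $k[s_n]/(t^N)$.

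Since $\cB$ is strict, the morphisms $1_{IJ}$ make any module over $\cA^{\gamma_n,an}\otimes\cB$ into a diagram of $\cA^{\gamma_n,an}$-modules, indexed by the finite poset of objects of $\fY$. The homotopy limit of this diagram reduces to $\R p_{X*}$ of the reduction. Applying this to $\cQ_n/t^N$ and to the lifts of the $\cK^i$ shows that $\Phi(\cO_Y)=\R p_{X*}P$ and all the $\R p_{X*}\cK^i$ lift. The sheaf $\cK$ does not depend on $N$, and by nondegeneracy one of the $\R p_{X*}\cK^i$ has nonzero rank. We take it for $G$.
\end{proof}

\section{Derived invariants}\label{sec:invariants}

\subsection{The comparison map}

We also write $\Phi\colon\H(Y)\to\H(X)$ for the induced isomorphism. It is $K$-linear and commutes with $\varphi$, but it respects neither the gradings nor the products. Define a $\varphi$-equivariant map
\[
\tau\colon\H^2(X/K)_{[0,1)}\longrightarrow\H(Y),\qquad\tau(w)=\Phi^{-1}\big(w\cdot\Phi(1)\big).
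\]

\begin{theorem}\label{thm:injective}
If $P$ is nondegenerate, then $\tau$ is injective and its image lies in $\H^2(Y/K)_{[0,1)}$.
\end{theorem}

\begin{proof}
By the Dieudonn\'e--Manin classification, every subisocrystal of $\H^2(X/K)_{[0,1)}$ is spanned by vectors $w$ satisfying $F^{a+b}w=p^bw$ for some $a\geq2$ and $b\geq0$. This applies in particular to $\ker\tau$. So it suffices to show, for each such $w\neq0$, that $\tau(w)$ is a nonzero element of $\H^2(Y/K)$.

After multiplying by a power of $p$, we may assume that $w$ is represented by a cocycle that is as in Notation~\ref{not:tower} and satisfies the hypothesis of Proposition~\ref{prop:B}(2). The vector $w$ has pure $\varphi$-slope $\mu=-a/(a+b)<0$, and $F^aw=\varphi^{-b}w$. Let $G$ be as in Proposition~\ref{prop:objects}. For each $N$, take the matching given there, over $A=k[s_n]/(t^N)$. All estimates below are uniform in $N$.

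Tensoring with $\cP$ over $\cO_{Y_A}$ and taking the homotopy limit over the cover of $Y$ defines an $A$-linear functor
\[
\Perf(Y_A,\delta^{-1})\longrightarrow\Perf(\cA)
\]
that reduces to $\Phi$. By Lemma~\ref{lem:lift} and the remark after \eqref{eq:pairing}, both $\Perf(\cA)$ and $\Perf(\cA^{\gamma_n,an})$ are lifts of $\Perf(X)$. Proposition~\ref{prop:rigid}(4) gives
\begin{equation}\label{eq:lattices}
\Lambda(\Perf(\cA))=\Phi\big(\Lambda(Y,\delta^{-1})\big).
\end{equation}

Let $v$ be either $\Phi(1)=\ch\Phi(\cO_Y)$ or $\ch G$. By Proposition~\ref{prop:rigid}(2), $v$ lies in $\Lambda(\Perf(\cA^{\gamma_n,an}))$. By Proposition~\ref{prop:B}(2),
\[
C\exp\Big(-\epsilon\sum_{j\geq0}\varphi^j(w)s_n^{p^j}\Big)\in\Lambda(X,\gamma_n^{-1}).
\]
We multiply these two classes using \eqref{eq:pairing}. This applies $F^{an}$ to the coefficients of the second class and fixes $s_n$. As $F^{an}w=\varphi^{-bn}w$, we obtain
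\[
C\exp(B)\,v\in\Lambda(\Perf(\cA)),\qquad\text{where}\quad B=-\epsilon\sum_{j\geq-bn}\varphi^j(w)\,t^{p^j}.
\]
Now apply \eqref{eq:lattices} and multiply by the element of $\Lambda(Y,\delta)$ provided by Proposition~\ref{prop:B}(1). We find $B'\in\H^2(Y/K)_A$ such that
\begin{equation}\label{eq:bounded}
\exp(B')\,x=O(1),\qquad\exp(B')\,y=O(1),
\end{equation}
where
\[
x=\Phi^{-1}\big(\exp(B)\,\Phi(1)\big),\qquad y=\Phi^{-1}\big(\exp(B)\ch G\big).
\]

Expand $x=1+x_1+x_2+\cdots$ and $y=y_0+y_1+\cdots$ according to the degree in $B$. The coefficients of $x_i$ and $y_i$ have pure $\varphi$-slope $i\mu$. In particular the $\H^0$-component of $x$ is $1$, since $\H^0$ has $\varphi$-slope $0$. So the logarithm and the inverse of $\exp(B')x$ are $O(1)$, and \eqref{eq:bounded} gives
\[
B'+\log x=O(1),\qquad x^{-1}y=O(1).
\]
Let $\pi$ be the projection of $\H(Y)$ onto $\bigoplus_{i\neq1}\H^{2i}(Y/K)$, which kills $B'$. Taking components of $\varphi$-slope $\mu$ yields
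\[
\pi(x_1)=O(1),\qquad y_1-x_1y_0=O(1).
\]
For $1\leq p^j<N$, the coefficients of $t^{p^j}$ in these two expressions are $-\epsilon\varphi^j$ applied to the vectors
\[
\pi(\tau(w))\qquad\text{and}\qquad\Phi^{-1}(w\cdot\ch G)-\tau(w)\cdot\Phi^{-1}(\ch G).
\]
These vectors do not depend on $N$. Letting $N\to\infty$, we see that their orbits under the positive powers of $\varphi$ are bounded. They have negative $\varphi$-slope, so they vanish.

The vanishing of the first says that $\tau(w)\in\H^2(Y/K)$. Since $G$ has nonzero rank, $\ch G$ is a unit of $\H(X)$, and so $w\cdot\ch G\neq0$. The vanishing of the second then gives $\tau(w)\neq0$.
\end{proof}

\begin{remark}
The gerbe $\delta$ may have a nontrivial unipotent part, and it need not depend additively on $w$. The proof uses only that it admits a B-field in $\H^2(Y/K)_A$. This is why no hypothesis on either formal Brauer group is needed.
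\end{remark}

\subsection{Slopes, formal groups and Galois representations}\label{sec:consequences}

We return to an arbitrary perfect field $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a kernel $P$ and an ample line bundle $L$ on $Y$, both over $k$. By Lemma~\ref{lem:nondegenerate}, after twisting by a power of $L$ we may assume that $P$ becomes nondegenerate over $\bar k$. The map $\tau$ is defined over $K$ and commutes with base change. By Theorem~\ref{thm:injective} it is an injective map of $F$-isocrystals
\[
\H^2(X/K)_{[0,1)}\longrightarrow\H^2(Y/K)_{[0,1)}.
\]
Exchanging $X$ and $Y$ shows that the dimensions agree, so $\tau$ is an isomorphism. By Poincar\'e duality and hard Lefschetz \cite{katz-messing}, the part of $\H^2$ with slopes in $(1,2]$ is dual, up to a Tate twist, to the part with slopes in $[0,1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:brauer}]
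The Cartier module of the formal Brauer group is $\H^2(W\cO)$, and its tangent space is $\H^2(\cO)$ \cite{artin-mazur}. The maximal $p$-divisible quotient corresponds to $\H^2(W\cO)$ modulo torsion, so its isogeny class is determined by the isocrystal in Theorem~\ref{thm:main}. Isogenies preserve height and dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:galois}]
(1) The characteristic polynomial of Frobenius on $\H^2$ has integer coefficients, and it is the same in $\ell$-adic and crystalline cohomology \cite{deligne,katz-messing}. So multiplicities are constant on Galois conjugacy classes. By Theorem~\ref{thm:main}, the multiplicities of an eigenvalue $\alpha$ for $X$ and $Y$ agree if some conjugate of $\alpha/q$ has negative $p$-adic valuation. Otherwise $\alpha/q$ is an algebraic integer all of whose complex conjugates have absolute value $1$, and hence a root of unity.

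(2) Spread out $X$, $Y$ and the equivalence over a normal integral scheme $S$ of finite type over $\ZZ[1/\ell]$ with function field $F$. Let $\chi$ be the difference of the characters of the two representations. By (1), the value of $\chi$ on the Frobenius of a closed point is a signed sum of at most $b_2(X)+b_2(Y)$ roots of unity. This value is also rational, so it is an integer of bounded size.

By Chebotarev's theorem, $\chi$ takes only finitely many values on $\pi_1(S)$. The same then holds on the Zariski closure $\Gamma$ of the image of $\pi_1(S)$ in the direct sum of the two semisimplified representations. So $\chi$ is constant on connected components of $\Gamma$, and is a linear combination of characters of the finite group $\pi_0(\Gamma)$. The claim follows from the linear independence of irreducible characters.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
FM-equivalent varieties have the same dimension $d$. Theorem~\ref{thm:main} and hard Lefschetz settle the cases $i\in\{0,1,d-1,d\}$, which suffices if $d\leq3$. If $d=4$ or $d=5$, the remaining summands of $(\H(X),\varphi)$ are one or two copies of $(\H^4(X/K),\varphi)$. Since $\H(X)\cong\H(Y)$, we conclude by applying the Krull--Schmidt theorem to the parts of nonzero $\varphi$-slope.
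\end{proof}

\end{document}
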